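\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Boundary divisors and completions of $\A^3$]{Effective boundary divisors and completions of $\A^3$ into Mori fiber spaces: a short proof of a theorem of Dubouloz and Kishimoto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto obtained completions of $\A^3$ into del Pezzo fibrations and Mori conic bundles by running relative minimal model programs on resolutions of pencils of del Pezzo surfaces of degree at most $3$. We give a short proof of their theorem. The intersection matrix of the base curve of the pencil has an inverse with nonnegative entries. It follows that every effective divisor is linearly equivalent over $\PP^1$ to an effective divisor disjoint from $\A^3$, and this keeps divisorial contractions and flips alike away from $\A^3$. The same matrix then determines the type of the output.
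\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective threefold with $\mathbb{Q}$-factorial terminal singularities. A Mori fiber space structure on $X$ is the contraction $\xi:X\to W$ of a $K_X$-negative extremal ray onto a normal projective variety of smaller dimension. It is a \emph{Mori conic bundle} if $W$ is a surface. It is a \emph{del Pezzo fibration} if $W$ is a curve, and its degree is then that of a general fiber. One would like to know which of these threefolds are completions of $\A^3$, that is, contain it as an open subset.

When $W$ is a point and $X$ is smooth, the answer is known, see \cite{Fu93}. For bases of positive dimension, Dubouloz and Kishimoto \cite{DK17} introduced the following construction. A smooth del Pezzo surface $S$ of degree at most $3$ is a hypersurface, of degree $e$ say, in a weighted projective space $\PP$. Given a hyperplane $H$, they resolve the pencil spanned by $S$ and $eH$ without modifying either $\PP\setminus H\simeq\A^3$ or the members other than $eH$. From such a \emph{good resolution} (Definition \ref{def:good}) they run a Minimal Model Program (MMP) over $\PP^1$. The difficulty is that a step of the program could a priori damage the open subset $\A^3$. Their main theorem says that this never happens, and identifies the output.

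\begin{thm*}[Dubouloz--Kishimoto]
Let $S\subset\PP$ be a smooth del Pezzo surface of degree $d\leq3$ in its anti-canonical embedding, and let $H\in|\cO_{\PP}(1)|$. Let $\sigma:X\to\PP$ be any good resolution of the pencil spanned by $S$ and $eH$, and let $\varphi:X\dashrightarrow X'$ be any MMP over $\PP^1$, with output $f':X'\to\PP^1$. Then $X'$ is projective, $\mathbb{Q}$-factorial and terminal, and $\varphi\circ\sigma^{-1}$ maps $\PP\setminus H\simeq\A^3$ isomorphically onto $X'\setminus\varphi_*(\sigma^{-1}(H))$. Moreover:

a) When $H\cap S$ is irreducible, $f'$ is a del Pezzo fibration of degree $d$.

b) When $H\cap S$ is reducible and $d=2$, $f'$ is a del Pezzo fibration of degree $3$.

c) When $H\cap S$ has three components, $f'$ factors through a Mori conic bundle $X'\to W$.
\end{thm*}

The proof in \cite{DK17} examines each kind of step separately. Vertical divisors are controlled by proving, degree by degree, that the members other than $eH$ are integral. Horizontal divisors are controlled through $(-1)$-curves in the fibers. Flips are confined to the fiber at infinity by the theorem that a flipping curve on a threefold meets the singular locus \cite{CKM88}. To apply this theorem, one shows that all intermediate models are smooth away from that fiber, using the classification of divisorial contractions \cite{Cut88}. The output is then found by a count of Picard numbers and a study of conic bundles on the generic fiber. The construction was pursued in \cite{DK18}, and extended in \cite{DKP22,DKN24} under a rank one hypothesis, which corresponds here to case a). The most economical treatment of that case known to us is \cite[\S1]{DKN24}. It too uses the integrality of the members and the theorem on flipping curves.

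Our proof replaces the analysis of the steps by one observation: \emph{up to linear equivalence and multiples of a fiber, every effective divisor on $X$ is an effective divisor disjoint from $\A^3$.} The curves contracted by a birational morphism of projective varieties are negative on some effective divisor, so over $\PP^1$ they must miss $\A^3$. The observation passes to the next model by push-forward. We therefore need no classification of contractions, no theorem on flipping curves, and no study of special members or of the singular loci of intermediate models. The type of the output is read off from a quadratic form in at most three variables. Besides elementary surface theory, we use only the formal properties of the MMP recalled in \S\ref{sub:MMP}.

The construction and the statement are those of \cite{DK17}, as is the remark that at most one horizontal boundary divisor can be contracted. Generating divisor classes by boundary components is a standard device, used in this context in \cite{DKN24}. The stronger condition that the boundary generates the \emph{effective} classes is familiar from equivariant compactifications of vector groups \cite{HT99}, and is close to the non-positivity at infinity of plane valuations studied in \cite{GM16}. Our contribution is to verify a relative form of this condition for good resolutions and to deduce the theorem from it.

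\section{Del Pezzo pencils and their base curves}

For $d=3,2,1$ respectively, $\PP$ denotes $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,2,3)$, and $e=3,4,6$. The anti-canonical model of $S$ is a hypersurface $\{s=0\}$ of degree $e$ contained in the smooth locus of $\PP$, see \cite[Chapter 8]{Dol12}. We write $H=\{x=0\}$, where $x$ is a coordinate of weight one, so that $U=\PP\setminus H\simeq\A^3$. The pencil spanned by $S$ and $eH$ defines the rational map
\[
\overline{f}=s/x^e:\PP\dashrightarrow\PP^1=\A^1\cup\{\infty\},
\]
which sends $U$ to $\A^1$. Its members other than $eH$ are the surfaces $S_c=\{s=cx^e\}$, $c\in\A^1$. They all meet $H$ along the same curve $B=H\cap S$, whose irreducible components we denote by $B_1,\ldots,B_r$.

For general $c$, the surface $S_c$ is, like $S_0=S$, smooth and contained in the smooth locus of $\PP$. By adjunction it is a del Pezzo surface of degree $d$ on which $B$ is an anti-canonical divisor. Let $Q=(B_i\cdot B_j)$ be the intersection matrix on such a surface. The possibilities for $Q$ are classical, and we list them together with their inverses.

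\begin{lem}\label{lem:matrix}
Up to the order of the $B_i$, the matrix $Q$ is given by the following table. In particular, $Q$ is invertible and all entries of $Q^{-1}$ are nonnegative.
\[
\begin{array}{c|c|c|c|c}
 & r=1 & r=2,\ d=2 & r=3,\ d=3 & r=2,\ d=3\\ \hline
Q & (d)
& \begin{pmatrix}-1&2\\2&-1\end{pmatrix}
& \begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}
& \begin{pmatrix}-1&2\\2&0\end{pmatrix}\\ \hline
Q^{-1} & (1/d)
& \dfrac13\begin{pmatrix}1&2\\2&1\end{pmatrix}
& \dfrac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}
& \dfrac14\begin{pmatrix}0&2\\2&1\end{pmatrix}
\end{array}
\]
\end{lem}

\begin{proof}
Write $B=\sum m_iB_i$ and $\delta_i=B\cdot B_i\geq1$, so that $\sum m_i\delta_i=d\leq3$. If $r=1$, then $d=m_1^2B_1^2$ forces $m_1=1$. If $r\geq2$, then $\delta_i<d$, and adjunction and the Hodge index theorem give
\[
\delta_i-2+2p_a(B_i)=B_i^2\leq\delta_i^2/d<\delta_i .
\]
Hence $B_i^2=\delta_i-2$ and $B_i\cdot(B-B_i)=2$. The only non-reduced candidate is $B=2B_1+B_2$, for which these equations would give both $B_1\cdot B_2=3$ and $B_1\cdot B_2=1$. So $B$ is reduced, $(\delta_i)$ is $(1,1)$, $(1,1,1)$ or $(1,2)$, and the same equations give the table.
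\end{proof}

\section{Effective divisors and relative MMPs}

In this section we move effective divisors into the boundary of a good resolution, and deduce that every relative MMP preserves $U$.

\subsection{The boundary of a good resolution}

\begin{defn}[\cite{DK17}]\label{def:good}
Let $\sigma:X\to\PP$ be a composition of blow-ups with centers over $B$ such that $f=\overline{f}\circ\sigma:X\to\PP^1$ is a morphism, with fibers $X_c$. It is a \emph{good resolution} if:

a) $X$ is $\mathbb{Q}$-factorial and terminal, and $X\setminus X_\infty$ is smooth;

b) $\sigma$ maps $X_c$ isomorphically onto its image for every $c\in\A^1$.
\end{defn}

Since $\sigma$ is an isomorphism over $U$, we regard $U$ as an open subset of $X\setminus X_\infty$. The morphism $(\sigma,f):X\setminus X_\infty\to\PP\times\A^1$ is proper and injective. It is thus a homeomorphism onto the closure of the graph of $\overline{f}|_U$, which is $\bigcup_c S_c\times\{c\}$. It follows that
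\[
X\setminus U=X_\infty\cup D_1\cup\cdots\cup D_r,
\]
where the prime divisor $D_i$ is the closure of the preimage of $B_i\times\A^1$.

We identify a general fiber $F=X_c$ with $S_c$ by means of $\sigma$. Then $F\cap U=F\setminus B$. Moreover $D_i|_F=B_i$, because the general fibers of $D_i\to\PP^1$ are reduced in characteristic zero.

\begin{lem}\label{lem:effective}
For a good resolution, the triple $(X,f,U)$ has the following property:
\begin{itemize}
\item[$(*)$] For every effective Weil divisor $E$ on $X$, there is an integer $n$ such that $E+nf^*(\infty)$ is linearly equivalent to an effective divisor disjoint from $U$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $E$ is prime and meets $U$. Every divisor on $U\simeq\A^3$ is principal, so
\[
E\sim a_1D_1+\cdots+a_rD_r+V
\]
for some integers $a_j$ and some divisor $V$ supported on $X_\infty$. As $E\neq D_i$, the divisor $E$ contains none of the curves $B_i=D_i\cap F$ when the fiber $F$ is general. Therefore
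\[
0\leq E\cdot B_i=\sum_j Q_{ij}a_j\qquad(i=1,\ldots,r).
\]
Since $Q^{-1}$ has nonnegative entries, all $a_j$ are nonnegative. It remains to choose $n$ so large that $V+nf^*(\infty)$ is effective.
\end{proof}

\subsection{Preservation of the affine space}\label{sub:MMP}

An MMP over $\PP^1$ is a finite composition $\varphi:X\dashrightarrow X'$ of steps $Y\dashrightarrow Y^+$ over $\PP^1$, all models being projective, $\mathbb{Q}$-factorial and terminal \cite[3.31, 3.36--3.43]{KM98}. Each step starts from a birational morphism $g:Y\to Z$ over $\PP^1$ onto a normal projective variety. If $g$ is divisorial, then $Y^+=Z$. If $g$ is small, then $Y^+$ is the flip $\operatorname{Proj}_Z\bigoplus_{m\geq0}\cO_Z(mK_Z)$, which is again small over $Z$ \cite[6.2--6.4]{KM98}. At the end, either $K_{X'}$ is nef over $\PP^1$, or $f':X'\to\PP^1$ factors through a Mori fiber space $\xi:X'\to W$.

\begin{prop}\label{prop:preserve}
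Every MMP $\varphi:X\dashrightarrow X'$ over $\PP^1$ starting from a good resolution restricts to an open immersion of $U$, with image $X'\setminus\varphi_*(\sigma^{-1}(H))$.
\end{prop}

\begin{proof}
Let $\psi:Y\dashrightarrow Y^+$ be a step, with structure morphisms $h$ and $h^+$ to $\PP^1$. Assume that $U$ is an open subset of $Y$ and that $(Y,h,U)$ satisfies $(*)$. We show that $\psi|_U$ is an open immersion and that $(Y^+,h^+,\psi(U))$ satisfies $(*)$.

Let $g:Y\to Z$ be the corresponding contraction. As in the proof of Kodaira's lemma, take a very ample prime divisor $A$ on $Y$ and an effective Cartier divisor $G$ on $Z$ containing $g(A)$. Then $g^*G-A$ is effective, so $(*)$ provides an effective divisor
\[
E\sim g^*G-A+nh^*(\infty)
\]
disjoint from $U$. Every curve $\Gamma$ contracted by $g$ satisfies $E\cdot\Gamma=-A\cdot\Gamma<0$, hence lies in $E$ and misses $U$. Thus $g|_U$ is quasi-finite and birational, and it is an open immersion by Zariski's Main Theorem. In the case of a flip, $Y^+\to Z$ is an isomorphism over $g(U)\simeq\A^3$, since $K_Z$ is Cartier there. So $\psi|_U$ is an open immersion in both cases.

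As $\psi^{-1}$ contracts no divisor, every effective divisor on $Y^+$ is the push-forward of an effective divisor on $Y$. For the same reason, $\psi_*$ preserves linear equivalence and sends $h^*(\infty)$ to $(h^+)^*(\infty)$. It also sends effective divisors disjoint from $U$ to effective divisors disjoint from $\psi(U)$. Hence $(*)$ passes to $Y^+$.

By Lemma \ref{lem:effective} and induction, $\varphi|_U$ is an open immersion. Since $U$ is affine, its complement in $X'$ has pure codimension one. This complement therefore consists of the transforms of the non-contracted components of $X\setminus U=\sigma^{-1}(H)$.
\end{proof}

\section{The type of the output}

We now regard $U$ as an open subset of $X'$ as well. To finish, we compare the general fibers of $f$ and $f'$.

\begin{proof}[Proof of the Theorem]
In view of Proposition \ref{prop:preserve}, only a), b) and c) remain to be proved. Flips affect finitely many fibers, so $\varphi$ is a morphism over a dense open subset of $\PP^1$. It induces a birational morphism $\pi:F\to F'$ between general fibers, which is an open immersion on $F\cap U=F\setminus B$. The surface $F'$ is smooth, because terminal threefold singularities are isolated \cite[5.18]{KM98}.

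The curves contracted by $\pi$ are among the $B_i$, and their intersection matrix is negative definite. By Lemma \ref{lem:matrix}, $(B_i+B_j)^2\geq0$ for $i\neq j$. So $\pi$ is either an isomorphism or the contraction of a single $(-1)$-curve $B_j$, and accordingly $F'$ is a del Pezzo surface of degree $d$ or $d+1$. In particular $K_{X'}$ is not nef over $\PP^1$, and $f'$ factors through a Mori fiber space $\xi:X'\to W$ with $\dim W\in\{1,2\}$. Each value of $\dim W$ imposes a numerical condition.

\smallskip
(i) \emph{If $\dim W=1$, then $f'$ is a del Pezzo fibration, and $\pi(B_i)^2>0$ for every $B_i$ not contracted by $\pi$.}

Indeed, $W=\PP^1$ because $F'$ is connected, so all curves in $F'$ lie on the same ray in $X'$. The divisor $\varphi_*D_i$ restricts on $F'$ to a positive multiple of $\pi(B_i)$. It is thus positive on an ample curve of $F'$, hence on the whole ray, and in particular on $\pi(B_i)$.

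\smallskip
(ii) \emph{If $\dim W=2$, then $(\sum a_iB_i)^2=0$ for some integers $a_i$, not all zero.}

Indeed, $\xi\circ\pi$ maps $F$ onto a curve, namely a fiber of $W\to\PP^1$. The pull-back $L$ to $F$ of an ample line bundle on $W$ is therefore nontrivial, with $L^2=0$. On $F\cap U$ it is the restriction of a line bundle on $U\simeq\A^3$, hence is trivial. So $L\simeq\cO_F(\sum a_iB_i)$ for some integers $a_i$, not all zero.

\smallskip
In cases a) and b), the quadratic form of $Q$ is respectively
\[
da_1^2\qquad\text{and}\qquad -a_1^2+4a_1a_2-a_2^2=3a_2^2-(a_1-2a_2)^2.
\]
Neither has a nontrivial integral zero, so $\dim W=1$ by (ii). In case a), $B_1^2>0$, so $\pi$ is an isomorphism and the degree of $f'$ is $d$. In case b), $B_1^2=B_2^2=-1$, so (i) shows that $\pi$ is not an isomorphism, and the degree of $f'$ is $3$.

In case c), some $B_i$ is not contracted. It has self-intersection $-1$ and meets the contracted curve, if there is one, with intersection number $1$. Hence $\pi(B_i)^2\leq0$, and (i) forces $\dim W=2$.
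\end{proof}

\begin{rem}
The same argument recovers the alternative described in \cite[\S3]{DK17} when $d=3$ and $B$ is the union of a line $B_1$ and a conic $B_2$. If $\pi$ is an isomorphism, then $B_1^2=-1$ and (i) show that $X'$ is a Mori conic bundle. Suppose instead that $\pi$ contracts $B_1$. A line bundle $L$ as in (ii) would be orthogonal to $B_1$, hence a nonzero multiple of $2B_1+B_2$. This is impossible since $(2B_1+B_2)^2=4$, so $f'$ is a del Pezzo fibration of degree $4$. Completions of the latter type are constructed in \cite{DK18}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CKM88} H. Clemens, J. Koll\'ar and S. Mori, \emph{Higher dimensional complex geometry}, Ast\'erisque \textbf{166} (1988).

\bibitem{Cut88} S. D. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. \textbf{280} (1988), 521--525.

\bibitem{Dol12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

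\bibitem{DK17} A. Dubouloz and T. Kishimoto, \emph{Explicit biregular/birational geometry of affine threefolds: completions of $\A^3$ into del Pezzo fibrations and Mori conic bundles}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. \textbf{75} (2017); arXiv:1508.01792.

\bibitem{DK18} A. Dubouloz and T. Kishimoto, \emph{Cylinders in del Pezzo fibrations}, Israel J. Math. \textbf{225} (2018), 797--815; arXiv:1607.00840.

\bibitem{DKN24} A. Dubouloz, T. Kishimoto and M. Nagaoka, \emph{Completions of the affine $3$-space into del Pezzo fibrations}, arXiv:2401.02857.

\bibitem{DKP22} A. Dubouloz, T. Kishimoto and K. Palka, \emph{Completions of affine spaces into Mori fiber spaces with non-rational fibers}, J. London Math. Soc. \textbf{106} (2022), no.~2; arXiv:2010.05884.

\bibitem{Fu93} M. Furushima, \emph{The complete classification of compactifications of $\mathbb{C}^3$ which are projective manifolds with the second Betti number one}, Math. Ann. \textbf{297} (1993), 627--662.

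\bibitem{GM16} C. Galindo and F. Monserrat, \emph{The cone of curves and the Cox ring of rational surfaces given by divisorial valuations}, Adv. Math. \textbf{290} (2016); arXiv:1402.4257.

\bibitem{HT99} B. Hassett and Y. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb{G}_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
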